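\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}[section]
\newtheorem*{LEMkey}{Lemma 3.1}
\newcommand{\pbar}{\overline{\varphi}}

\title{A short proof of two theorems on vertex-splitting\\ and $\Delta$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple graph of order $n$ and maximum degree $\Delta$. Cao, Chen and Shan proved two theorems under the hypothesis $\Delta\ge 3(n-1)/4$. First, if $G$ arises from a regular Class 1 graph by splitting a vertex, then $G$ is $\Delta$-critical. Second, if $G$ is $\Delta$-critical and has two adjacent vertices with degree sum $\Delta+2$, then $G$ is overfull. We derive both theorems from one lemma, which we prove directly by Kempe changes, without fans, Kierstead paths or earlier adjacency lemmas. The argument needs only $\Delta\ge (n-1)/2$ for the first theorem and $\Delta>2(n-1)/3$ for the second.
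\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. Let $G$ be a graph of order $n$ and maximum degree $\Delta$. A \emph{$k$-coloring} of $G$ assigns colors from $[1,k]=\{1,\dots,k\}$ to the edges so that edges with a common end have different colors. Vizing~\cite{V64} proved that $\Delta+1$ colors always suffice. The graph $G$ is \emph{Class 1} if it has a $\Delta$-coloring, and \emph{Class 2} if not. It is \emph{$\Delta$-critical} if it is Class 2 and all its proper subgraphs have $\Delta$-colorings. It is \emph{overfull} if $|E(G)|>\Delta\lfloor n/2\rfloor$, which forces it to be Class 2.

A \emph{vertex-splitting} replaces a vertex $v$ of a graph or multigraph by two vertices $a$ and $b$, shares the edges at $v$ between them so that each gets at least one, and adds the edge $ab$. In 1997, Hilton and Zhao~\cite{HZ} conjectured that splitting a vertex of a connected $\Delta$-regular Class 1 graph $D$ gives a $\Delta$-critical graph whenever $\Delta>|V(D)|/3$. They proved this with a constant of about $0.82$ in place of $1/3$. Cao, Chen and Shan~\cite{CCS20,CCS21} lowered the constant to $3/4$, and Chen and Cao~\cite{CC} and Qi and Feng~\cite{QF} lowered it to $2/3$. Song~\cite{Song} had reached $1/2$ for splittings in which neither new vertex has degree~2; see also~\cite{QTG}. Our first result contains \cite[Theorem~1.1]{CCS20} and gives the constant $1/2$ for all splittings.

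\begin{THM}\label{thm:split}
Let $G$ arise by a vertex-splitting from a $\Delta$-regular Class 1 graph of order $n-1$. If $\Delta\ge\frac{n-1}{2}$, then $G$ is $\Delta$-critical.
\end{THM}

The statement fails for $\Delta=(n-3)/2$, as one sees from two disjoint copies of $K_{\Delta+1}$ with $\Delta\ge3$ odd. For $\Delta=3$, the Wagner graph gives a connected example, which is a known exception to the conjecture (see~\cite{QTG}).

Following~\cite{CCS20}, we call two adjacent vertices with degree sum $\Delta+2$ a \emph{full-deficiency pair}. Splitting a vertex of a regular graph creates such a pair. Our second result is a converse, and it contains \cite[Theorem~1.2]{CCS20}, where $\Delta\ge 3(n-1)/4$ is assumed.

\begin{THM}\label{thm:overfull}
Let $G$ be a $\Delta$-critical graph of order $n$ with a full-deficiency pair. If $\Delta>\frac{2(n-1)}{3}$, then $G$ is overfull, and it arises by a vertex-splitting from a $\Delta$-regular Class 1 multigraph of order $n-1$.
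\end{THM}

Theorem~\ref{thm:overfull} is a case of the overfull conjecture of Chetwynd and Hilton~\cite{CH}, which predicts that every $\Delta$-critical graph with $\Delta>n/3$ is overfull. Critical graphs with small minimum degree $\delta$ are treated in~\cite{CCJS,CC,QGF}. In particular, the condition $\Delta\ge(2n+5\delta-12)/3$ of Chen and Cao~\cite{CC} already covers Theorem~\ref{thm:overfull} when $G$ has a vertex of degree~2. Chen, Folz and Shan~\cite{CFS} recently proved both conjectures for all sufficiently large $n$, by a much longer argument.

Our main aim is a short proof that works for every $n$. The proof in~\cite{CCS20} uses multifans, Kierstead paths, an earlier lemma on forks, and four further recoloring lemmas. Two of these four concern a 4-cycle $abuc$ with two paths attached at $u$, and we borrow from them the idea of exploiting the symmetry between $b$ and $c$. Chen and Cao avoid the 4-cycle by means of a theorem on short brooms, whose proof is a long case analysis built on multifans and an earlier broom theorem. We keep the 4-cycle and show that, when $a$ has degree~2, one attached path is enough. A single lemma then handles vertices of degree $\Delta-1$ and vertices of small degree together.

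Section~2 collects the facts about Kempe changes that we need. Section~3 states the lemma and deduces both theorems from it, and Section~4 proves the lemma.

\section{Definitions and Preliminary Results}

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$ in $G$. Given a $\Delta$-coloring $\varphi$ of a subgraph of $G$, we say that $v$ \emph{misses} a color if no edge at $v$ has that color, and we write $\pbar(v)$ for the set of colors that $v$ misses.

For distinct colors $\alpha$ and $\beta$, an \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. It is an even cycle or a path, possibly a single vertex. A vertex that misses $\alpha$ or $\beta$ is an end of its chain, so no chain contains three such vertices. To \emph{swap} a chain is to interchange its two colors. This operation, a Kempe change, gives another $\Delta$-coloring.

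A full-deficiency pair $(a,b)$ is a \emph{critical pair} of $G$ if $G$ is Class 2 and $G-ab$ has a $\Delta$-coloring. Both $a$ and $b$ have degree at least~2, since neither has degree more than $\Delta$. If one of them has degree~2, we take it to be $a$ and write $N(a)=\{b,c\}$. Define
\[
\begin{array}{lll}
S=\{a,b\}, & W=(N(a)\cup N(b))\setminus\{a,b\} & \text{if } d(a)\ge3,\\[3pt]
S=\{a,b,c\}, & W=(N(b)\cap N(c))\setminus\{a\} & \text{if } d(a)=2.
\end{array}
\]
A vertex is \emph{deficient} if it is neither $a$ nor $b$ and has degree less than $\Delta$.

The next lemma is standard; its last part is a case of Vizing's Adjacency Lemma~\cite{V65}. We include the proof.

\begin{LEM}\label{lem:basic}
Let $(a,b)$ be a critical pair of $G$, let $\varphi$ be a $\Delta$-coloring of $G-ab$, and put $A=\pbar(a)$ and $B=\pbar(b)$.
\begin{enumerate}[(a)]
\item The sets $A$ and $B$ partition $[1,\Delta]$, with $|A|=d(b)-1$ and $|B|=d(a)-1$. For $\alpha\in A$ and $\beta\in B$, the $(\alpha,\beta)$-chain containing $a$ is a path from $a$ to $b$ that contains $S$.
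\item Let $t$ be a deficient vertex that misses $\alpha\in A$ or $\beta\in B$. Swapping the $(\alpha,\beta)$-chain containing $t$ changes no edge incident with $S$, and it applies the transposition $(\alpha\ \beta)$ to the set $\pbar(t)$. We call this swap a \emph{move at $t$}.
\item Let $t$ be deficient, let $X$ be a set of colors meeting both $A$ and $B$, and let $Y\subseteq X$ satisfy $|Y|\le|\pbar(t)\cap X|$. Then some sequence of moves at $t$, using only colors of $X$, makes $t$ miss every color of $Y$.
\item No deficient vertex has a neighbor in $S$. In particular, no vertex of $S\cup W$ is deficient.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) A color in $A\cap B$ could be given to $ab$, so $A\cap B=\emptyset$. We have $|A|=\Delta-d(a)+1=d(b)-1$ and likewise $|B|=d(a)-1$, and these sizes sum to $\Delta$. If the $(\alpha,\beta)$-chain containing $a$ did not end at $b$, we could swap it and color $ab$ with $\beta$. When $d(a)=2$, its first edge is $ac$.

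(b) The vertex $t$ is an end of its chain, so this chain is not the path in (a).

(c) The transpositions $(\alpha\ \beta)$ with $\alpha\in A\cap X$ and $\beta\in B\cap X$ generate all permutations of $X$. Each of them either fixes the current set $\pbar(t)$ or can be applied to it by a move.

(d) Suppose that a deficient vertex $t$ has a neighbor $v\in S$. By (c), moves at $t$ make $t$ miss the color of $tv$. By (b), they leave $tv$ unchanged, which is absurd. Finally, every vertex of $S\cup W$ has a neighbor in $S$.
\end{proof}

We call $A$ and $B$ the two \emph{sides}. Moves do not change them. A move with colors $\eta$ and $\eta'$ from opposite sides, listed in either order, is an \emph{$(\eta,\eta')$-move}.

\section{Proof of Theorems~\ref{thm:split} and~\ref{thm:overfull}}

Both theorems rest on the following lemma, which is proved in Section~4.

\begin{LEM}\label{lem:key}
Let $(a,b)$ be a critical pair of $G$. If $ust$ is a path with $u\in W$ and $t\notin\{a,b\}$, then $d(t)\ge\max\{2,\Delta-2\}$.
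\end{LEM}

The lemma does not require $G$ to be $\Delta$-critical, so we may use the familiar device of representing a missing color by a pendant edge.

\begin{COR}\label{cor:key}
Let $(a,b)$ be a critical pair of $G$. Then every deficient vertex, together with all its neighbors, lies outside $S\cup W$.
\end{COR}

\begin{proof}
By Lemma~\ref{lem:basic}(d), we need only exclude an edge $us$ with $u\in W$ and $s$ deficient. Given such an edge, add a new vertex $t$ adjacent only to $s$. The new graph has maximum degree $\Delta$ and is Class 2, and any $\Delta$-coloring of $G-ab$ extends to $st$. So $(a,b)$ is still a critical pair, with the same set $W$. As $d(t)=1$, this contradicts Lemma~\ref{lem:key}.
\end{proof}

The new content of these two statements is the case $d(a)=2$. For $d(a)\ge3$, Lemma~\ref{lem:key} also follows from \cite[Lemma~3.1]{CCS20}, and Corollary~\ref{cor:key} is essentially part of Zhang's adjacency lemma~\cite{Zhang}. We use neither result.

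\begin{proof}[\bf Proof of Theorem~\ref{thm:split}]
Let $D$ be the regular graph, and let $a$ and $b$ be the new vertices, so that $d(a)+d(b)=\Delta+2$. A $\Delta$-coloring of $D$ shows that $n-1$ is even and gives a $\Delta$-coloring of $G-ab$. Since $G$ has $\Delta(n-1)/2+1$ edges, it is overfull and hence Class 2. It has no isolated vertex, so it remains to show that deleting any edge leaves a $\Delta$-colorable graph.

Suppose that $G^*=G-xy$ has no $\Delta$-coloring. Then $xy\ne ab$, and $G^*$ has maximum degree $\Delta$ by Vizing's theorem. If $xy$ were incident with $a$ or $b$, then its color in $D$ could be transferred to $ab$. Hence $(a,b)$ is a critical pair of $G^*$, and $x$ and $y$ are deficient. Take $S$ and $W$ in $G^*$. We show that $n\ge2\Delta+3$, contrary to the hypothesis.

Suppose that $d(a)\ge3$. As $D$ is simple, $a$ and $b$ have no common neighbor, so $|S\cup W|=\Delta+2$. By Corollary~\ref{cor:key}, this set avoids $x$, $y$ and the $\Delta-1$ neighbors of $x$ in $G^*$. Thus $n\ge2\Delta+3$.

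Suppose that $d(a)=2$. Then $G$ is $D$ with an edge $bc$ subdivided. Let $H=G^*-a=D-bc-xy$. By Corollary~\ref{cor:key}, the vertices $b,c,x,y$ are distinct and pairwise nonadjacent in $H$. They have degree $\Delta-1$ in $H$, and all other vertices have degree $\Delta$. In every $\Delta$-coloring of $H$, the vertices $b$ and $c$ miss the same color, since otherwise the coloring would extend to $G^*$. As $H$ has even order, each color is missed by an even number of vertices, so $x$ and $y$ also miss the same color. Therefore the graph $G'$ formed from $H$ by joining a new vertex $a'$ to $x$ and $y$ is Class 2. Since $H$ has a $\Delta$-coloring, so does $G'-a'x$. Thus $(a',x)$ is a critical pair of $G'$, for which $b$ and $c$ are deficient.

Apply Corollary~\ref{cor:key} to both $G^*$ and $G'$. In $H$, no common neighbor of $b$ and $c$ is adjacent to $x$ or $y$, and no common neighbor of $x$ and $y$ is adjacent to $b$ or $c$. So each of the other $n-5$ vertices of $H$ has at most two neighbors in $\{b,c,x,y\}$. This gives $4(\Delta-1)\le2(n-5)$, that is, $n\ge2\Delta+3$.
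\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:overfull}]
Let $(a,b)$ be a full-deficiency pair with $d(a)\le d(b)$. As $G$ is $\Delta$-critical, it is connected and $(a,b)$ is a critical pair. Suppose that some vertex is deficient. Then there is an edge $st$ such that $t$ is deficient and $s$ is not. Put $R=V(G)\setminus(S\cup W)$. By Corollary~\ref{cor:key}, $R$ contains $t$ and all its neighbors. In particular, $s\in R$, and so $d(s)=\Delta$.

If $d(a)\ge3$, then $S\cup W$ contains $b$ and its at least $\Delta/2+1$ neighbors. Since $n-1<3\Delta/2$, we get
\[
|R|\le n-2-\Delta/2<\Delta-1.
\]
If $d(a)=2$, then $d(b)=d(c)=\Delta$. Each vertex of $R$ is nonadjacent to at least one of $b$ and $c$, and $t$ is nonadjacent to both. Hence
\[
|R|\le2(n-1-\Delta)-1<\Delta-1.
\]
In both cases, each vertex of $R$ has at most $\Delta-3$ neighbors in $R$, and so $d(t)\le\Delta-3$. The vertex $s$ is not adjacent to $a$, because $N(a)\subseteq S\cup W$. It therefore has at most $\Delta-1$ neighbors in $R\cup S$, and so has a neighbor $u\in W$. The path $ust$ contradicts Lemma~\ref{lem:key}.

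Thus all vertices other than $a$ and $b$ have degree $\Delta$. In a $\Delta$-coloring of $G-ab$, each color appears at exactly one of $a$ and $b$, by Lemma~\ref{lem:basic}(a). Identifying $a$ and $b$ in $G-ab$ therefore gives a $\Delta$-regular multigraph of order $n-1$ with a $\Delta$-coloring, and $G$ arises from it by a vertex-splitting. It follows that $n-1$ is even and $|E(G)|=\Delta(n-1)/2+1$, so $G$ is overfull.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}

\begin{LEMkey}
Let $(a,b)$ be a critical pair of $G$. If $ust$ is a path with $u\in W$ and $t\notin\{a,b\}$, then $d(t)\ge\max\{2,\Delta-2\}$.
\end{LEMkey}

\noindent\textit{Proof.}
Suppose that $d(t)=1$ or $d(t)\le\Delta-3$. Then $t$ is deficient, so $s,t\notin S$ by Lemma~\ref{lem:basic}(d). We have $\Delta\ge3$, since either $d(a)\ge3$ or $u$ has the three neighbors $b,c,s$. Hence $t$ always misses at least two colors, and at least three if $\Delta\ge4$.

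We may assume that $u\in N(b)$, interchanging $a$ and $b$ if necessary when $d(a)\ge3$. Let $\varphi$ be a $\Delta$-coloring of $G-ab$ with sides $A=\pbar(a)$ and $B=\pbar(b)$, and let $\alpha=\varphi(bu)\in A$. All moves below are made at $t$, so $bu$ keeps the color $\alpha$. We write $\varphi$ for the current coloring. The first step is similar to the normalization in \cite[Lemma~3.1]{CCS20}.

\begin{CLA}\label{cla:miss}
We may assume that $t$ misses $\varphi(us)$.
\end{CLA}

\begin{proof}
Choose $\beta\in B$, and use Lemma~\ref{lem:basic}(c) to make $t$ miss $\alpha$ and $\beta$. If $\delta=\varphi(us)$ lies in $A$, make a $(\delta,\beta)$-move. As $\delta\ne\alpha$, the vertex $t$ now misses $\alpha$ and $\delta$, so we are done unless $us$ has received the color $\beta$. Thus we may assume that $\varphi(us)\in B$ and that $t$ misses $\alpha$. Then $us$ lies on the $(\alpha,\varphi(us))$-chain containing $b$. An $(\alpha,\varphi(us))$-move therefore leaves $us$ unchanged and makes $t$ miss its color.
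\end{proof}

The property in Claim~\ref{cla:miss} is preserved by every move that does not use $\varphi(us)$. It is also preserved by the $(\varphi(us),\varphi(st))$-move, which is available when these two colors lie on opposite sides. That move interchanges the colors of $us$ and $st$, and we call it a \emph{flip}.

\begin{CLA}\label{cla:free}
Let $\delta=\varphi(us)$. If $\Delta\ge4$ and neither side equals $\{\delta\}$, then moves not using $\delta$ can give $st$ any prescribed color $\eta\ne\delta$.
\end{CLA}

\begin{proof}
Choose $\eta'\ne\delta$ on the side opposite to $\eta$. As $t$ misses two colors besides $\delta$, Lemma~\ref{lem:basic}(c) with $X=[1,\Delta]\setminus\{\delta\}$ lets us make $t$ miss $\eta$ and $\eta'$. If $\varphi(st)$ is on the same side as $\eta$, make a $(\varphi(st),\eta')$-move. Now $\varphi(st)$ is on the side opposite to $\eta$, and $t$ still misses $\eta$. A $(\varphi(st),\eta)$-move gives $st$ the color $\eta$.
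\end{proof}

\noindent\textbf{Case 1: $d(a)\ge3$.}

\smallskip
Each side has at least two colors, so Claim~\ref{cla:free} applies whatever the color of $us$ is. If $\varphi(us)\in A$, give $st$ a color of $B$ and flip. So we may assume that $\beta=\varphi(us)\in B$. Now give $st$ the color $\alpha$. The path $bust$ is colored $\alpha,\beta,\alpha$, and both its ends miss $\beta$. It is thus an $(\alpha,\beta)$-chain containing $b$ but not $a$, contrary to Lemma~\ref{lem:basic}(a).

\medskip
\noindent\textbf{Case 2: $d(a)=2$.}

\smallskip
Here $B=\{\beta\}$, where $\beta=\varphi(ac)$. Let $\gamma=\varphi(cu)$; no move changes this color, as $c\in S$. If $\varphi(us)=\beta$, flip. So we may assume that $\delta=\varphi(us)\in A$. The colors $\alpha,\beta,\gamma,\delta$ are distinct, and hence $\Delta\ge4$. By Claim~\ref{cla:free}, give $st$ the color $\alpha$. Then $t$ misses at least two colors of $X=[1,\Delta]\setminus\{\alpha,\delta\}$, and we use Lemma~\ref{lem:basic}(c) to make it miss $\beta$ and $\gamma$. Restricting $\varphi$ to $H=G-a$, we have
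\[
\varphi(bu)=\varphi(st)=\alpha,\qquad \varphi(cu)=\gamma,\qquad \varphi(us)=\delta,
\]
\[
\beta\in\pbar(b)\cap\pbar(c),\qquad \beta,\gamma,\delta\in\pbar(t).
\]
We will apply the next claim once at $b$ and once at $c$ to obtain a chain with three ends.

\begin{CLA}\label{cla:link}
Let $\{y,z\}=\{b,c\}$, and let $\lambda$ and $\mu$ be distinct colors other than $\beta$. Suppose that, in some $\Delta$-coloring of $H-uy$, the vertex $y$ misses $\beta$ and $\lambda$, the vertex $z$ misses $\beta$, and $u$ misses $\mu$. Then $u$ and $y$ are the ends of one $(\beta,\mu)$-chain.
\end{CLA}

\begin{proof}
Otherwise, swap the $(\beta,\mu)$-chain containing $u$ and color $uy$ with $\beta$. Now $y$ misses $\lambda$, while $z$ misses $\beta$ or $\mu$. So $ay$ and $az$ can be given different colors, and $G$ has a $\Delta$-coloring, a contradiction.
\end{proof}

Let $P$ be the $(\alpha,\gamma)$-chain containing $t$ under $\varphi$. It is a path beginning with the edge $ts$.

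Suppose first that $u\notin V(P)$. Let $Q$ be the $(\beta,\delta)$-chain of $H-us$ containing $u$ under $\varphi$. Uncolor $bu$ and interchange the colors of $us$ and $st$. This gives a $\Delta$-coloring of $H-bu$ in which $b$ misses $\alpha$ and $\beta$, and $u$ misses $\delta$. By Claim~\ref{cla:link}, it has a $(\beta,\delta)$-chain from $u$ to $b$. This path does not pass through $t$, which misses $\beta$. Hence it uses no recolored edge, and so $b\in V(Q)$. Now return to $\varphi$ and swap $P$. This gives $st$ the color $\gamma$, and it leaves $bu$, $cu$ and all edges colored $\beta$ or $\delta$ unchanged. The same argument, with $c$ and $\gamma$ in place of $b$ and $\alpha$, shows that $c\in V(Q)$. Thus $Q$ has the three ends $u,b,c$, a contradiction.

Suppose finally that $u\in V(P)$. Then $P$ contains $bu$ and $cu$. Uncolor these two edges and swap the component of $P-u$ containing $c$. In the resulting coloring of $H-bu-cu$, both $b$ and $c$ miss $\alpha$ and $\beta$, and $u$ misses $\alpha$ and $\gamma$. Let $Q$ be the $(\beta,\gamma)$-chain containing $u$. We may color either one of $bu$ and $cu$ with $\alpha$, and neither choice affects $Q$. By Claim~\ref{cla:link} with $\lambda=\alpha$ and $\mu=\gamma$, the first choice shows that $c\in V(Q)$, and the second shows that $b\in V(Q)$. Again $Q$ has three ends, and this contradiction proves the lemma. \qed

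\end{document}
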